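\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sL}{\mathsf L}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\CFA}{\mathit{CFA}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\AZ}{\mathbf{AZ}}
\newcommand{\KC}{{S^3\smallsetminus K}}
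\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\id}{\mathrm{id}}

\title{An algebraic proof of the invariant splitting principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth and Kang showed that an $\iota_K$-invariant splitting of the knot Floer complex of $K$ over $\F[U,V]/(UV)$ gives an invariant splitting of the bordered module of the complement of $K$, and of the knot Floer complex of every satellite of $K$. We give a short proof. The passage from bordered modules to knot complexes is made by an explicit functor, which we read off from a genus one Heegaard diagram with eight generators. Its effect on endomorphisms is then a matter of linear algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
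\tableofcontents

\section{Introduction}

\emph{Knot Floer homology} \cite{OS,Ras} attaches to a knot $K\subset S^3$ a bigraded chain complex over $\F[U,V]$, where $\F=\Z/2$. We are concerned with its reduction $\CFK_\cR(K)$ to the ring $\cR=\F[U,V]/(UV)$.

\emph{Bordered Floer homology} \cite{LOT} attaches to the $0$-framed complement of $K$ a type D structure $\CFD(\KC)$ over the torus algebra. Lipshitz, Ozsv\'ath and Thurston give a recipe $L$ which builds it from $\CFK_\cR(K)$. The recipe applies equally to a direct summand $C'$ of $\CFK_\cR(K)$, and we say that $C'$ \emph{corresponds} to $M'$ if $M'\simeq L(C')$.

\emph{Involutive Floer homology} adds a conjugation symmetry to both invariants. On the knot complex this is the map $\iota_K$ of Hendricks and Manolescu \cite{HM}, which exchanges $U$ and $V$. On the bordered side it is the homotopy equivalence
\[
\iota_\KC\colon \CFDA(\AZ)\boxtimes\CFD(\KC)\to\CFD(\KC)
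\]
of Hendricks and Lipshitz \cite{HL}, where $\AZ$ is the Auroux--Zarev piece. A splitting of either invariant is called \emph{invariant} if the relevant map is homotopic to a block diagonal one.

\subsection{Splittings of satellites}

Let $P$ be a pattern in the solid torus and let $\cP$ be the type DA bimodule of its complement, so that $\cP\boxtimes\CFD(\KC)\simeq\CFD(S^3\smallsetminus P(K))$. For a summand $C'$ of $\CFK_\cR(K)$, let $P(C')$ be the complex corresponding to $\cP\boxtimes L(C')$. It exists and is unique up to homotopy equivalence; see Proposition~\ref{prop:objects} and Corollary~\ref{cor:summands}. Our purpose is to reprove the main theorem of Guth and Kang.

\begin{thm}[{\cite[Theorem 1.1]{GK}}]\label{thm:main}
If $\CFK_\cR(K)\simeq C_1\oplus\dots\oplus C_n$ is an $\iota_K$-invariant splitting, then for every pattern $P$ there is an $\iota_{P(K)}$-invariant splitting
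\[
\CFK_\cR(P(K))\simeq P(C_1)\oplus\dots\oplus P(C_n).
\]
\end{thm}

\subsection{The splitting principles}

We also recover the two statements from which Guth and Kang derive it.

\begin{thm}[{\cite[Theorem 1.2]{GK}}]\label{thm:KtoD}
Every $\iota_K$-invariant splitting $\CFK_\cR(K)\simeq\bigoplus C_i$ gives an $\iota_\KC$-invariant splitting $\CFD(\KC)\simeq\bigoplus L(C_i)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{GK}}]\label{thm:DtoK}
Every $\iota_\KC$-invariant splitting $\CFD(\KC)\simeq\bigoplus M_i$ gives an $\iota_K$-invariant splitting $\CFK_\cR(K)\simeq\bigoplus C_i$ with $M_i\simeq L(C_i)$.
\end{thm}

All three follow from a statement about rings. Write $\End_0(X)$ for the ring of homotopy classes of grading-preserving endomorphisms of $X$. An idempotent $e\in\End_0(X)$ has \emph{image} $X'$ if there are $u\colon X'\to X$ and $v\colon X\to X'$ with $vu\sim\id$ and $uv\sim e$. For $f\in\End_0(\CFD(\KC))$ put
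\[
\bar f=\iota_\KC\circ(\id\boxtimes f)\circ\iota_\KC^{-1}.
\]

\begin{thm}\label{thm:ring}
For every knot $K$ and pattern $P$ there is a unital ring homomorphism
\[
\Lambda_P\colon\End_0(\CFD(\KC))\to\End_0(\CFK_\cR(P(K)))
\]
with the following properties.
\begin{enumerate}
\item $\Lambda_P(\bar f)\,\iota_{P(K)}\sim\iota_{P(K)}\,\Lambda_P(f)$ for all $f$.
\item If $e$ is an idempotent and $\Lambda_P(e)$ has image $C'$, then $\id_\cP\boxtimes e$ has image $L(C')$.
\item If $P$ is the core of the solid torus, then $\Lambda:=\Lambda_P$ is an isomorphism.
\end{enumerate}
\end{thm}

\subsection{Structural overview}

Section~\ref{sec:background} lists what we take from the literature: the recipe $L$, the basic properties of a free basepoint, and the pairing theorem with its involutive refinement. In Section~\ref{sec:functor} we write down a functor $\Xi$ from type D structures to complexes of $\cR$-modules. We check that it undoes $L$ and is bijective on $\End_0$. In Section~\ref{sec:diagram} we show that pairing with a small Heegaard diagram gives a free resolution of $\Xi$ over $\F[U,V]$. This ties $\Xi$ to the involutions, up to an explicit error term which we remove in Section~\ref{sec:correction}. The theorems are proved in Section~\ref{sec:proofs}.

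\subsection*{Relation to earlier work}

The plan of comparing endomorphism rings and transporting projections is that of \cite{GK}. There the comparison is a pair-of-pants cobordism map. Its study uses Cohen's composition theorem, a surgery exact triangle, the large surgery formula and ribbon cobordisms. Identifying the summands then requires the extended torus algebra, an auxiliary bimodule, and the classification theorems for extendable type D structures and for $\cR$-complexes. None of these is used here. We also do not need naturality of the bordered invariants: $\iota_\KC$ may be any fixed choice of bordered involution. We do not treat the relative splitting principles, the naturality theorem or the application to $4$-manifolds in \cite{GK}.

The idea of pairing with a triply pointed solid torus is Kang's \cite{Kang}, and is used in \cite{GK} as well. Guth and Kang have since compared the endomorphism rings in all degrees by means of mapping telescopes \cite{GK2}; the class $\omega$ in Proposition~\ref{prop:morphisms} is the analogue of their one-dimensional ambiguity. The description of an $\cR$-complex as a horizontal and a vertical complex glued together appears in \cite{KWZ}. Section~\ref{sec:functor} is modelled on the description of sheaves on a nodal curve by gluing data on $\mathbb P^1$ \cite{Bei,BD,LP}, although no result from those papers is used.

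\subsection*{Notation}

We write $\cS=\F[U,V]$ and $\fm=(U,V)$. The bigrading is $(\gr_w,\gr_z)$, with $U$, $V$ and $\partial$ in bidegrees $(-2,0)$, $(0,-2)$ and $(-1,-1)$. The Alexander grading is $A=(\gr_w-\gr_z)/2$. Splittings are always graded. We use $\simeq$ for homotopy equivalence, $\sim$ for homotopy, and $[x,y]=xy+yx$.

\section{Background}\label{sec:background}

\subsection{Knot complexes}

Let $\tilde C$ be a reduced model for $\CFK_\cS(K)$, meaning a finitely generated free model whose differential has entries in $\fm$. Put $C=\tilde C/UV$. We need three standard facts.

\begin{lem}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item If $C'$ is a summand of $C$, then $\Hom_\cR(C',-)$ preserves quasi-isomorphisms.
\item A graded chain map of finitely generated free complexes over $\cS$, $\F[U]$ or $\F[V]$ is a homotopy equivalence if it is a quasi-isomorphism modulo $\fm$.
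\item Orthogonal idempotents of $\End_0(C)$ with sum $1$ are the projections of a splitting of $C$. Idempotents which agree modulo $\fm$ have isomorphic images.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a semifree resolution $F\to\tilde C$. Its cone $Y$ is acyclic and free over $\cS$, so up to a shift its module of cycles $Z$ sits in an exact sequence $0\to Z\to Y\to Z\to0$. Since $\cS$ has finite global dimension, $Z$ is projective and $Y$ is contractible. Hence $C$ is homotopy equivalent to the semifree complex $F/UV$.

(2) A reduced model for the cone must be zero.

(3) The grading-preserving chain endomorphisms of $C$ form a finite ring. Their entries have bounded degree, so those with entries in $\fm$ form a nilpotent ideal. This ideal contains the nullhomotopic maps. Orthogonal idempotents lift modulo a nilpotent ideal, and idempotents which are congruent modulo such an ideal are conjugate.
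\end{proof}

\subsection{The Lipshitz--Ozsv\'ath--Thurston correspondence}

The torus algebra $\cA$ has idempotents $\iota_0,\iota_1$ and is generated by $\rho_1,\rho_3\in\iota_0\cA\iota_1$ and $\rho_2\in\iota_1\cA\iota_0$, subject to $\rho_2\rho_1=\rho_3\rho_2=0$. We write a type D structure as $M=M^0\oplus M^1$, with differential $\delta=\sum\rho_I\otimes D_I$.

Let $C'$ be a summand of $C$. Choose homogeneous bases of $C'/V$ and of $C'/U$ in which the differentials consist of disjoint arrows $\eta\mapsto U^\ell\eta'$ and $\xi\mapsto V^\ell\xi'$. If $C'$ has odd rank, each basis has one unpaired element, called $\eta_0$ and $\xi_0$ respectively. Otherwise there is none. Both bases descend to bases of $L(C')^0:=C'/\fm$. The space $L(C')^1$ and the maps $D_I$ are given by one chain for each arrow,
\[
\eta\xrightarrow{D_3}\nu_1\xrightarrow{D_{23}}\cdots\xrightarrow{D_{23}}\nu_\ell\xrightarrow{D_2}\eta',
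\qquad
\xi\xrightarrow{D_1}\kappa_1\xleftarrow{D_{23}}\cdots\xleftarrow{D_{23}}\kappa_\ell\xleftarrow{D_{123}}\xi',
\]
and, if the rank is odd, one unstable chain. With $m=2|\tau(K)|$, the latter is
\[
\xi_0\xrightarrow{D_1}\mu_1\xleftarrow{D_{23}}\cdots\xleftarrow{D_{23}}\mu_m\xleftarrow{D_3}\eta_0,
\qquad
\xi_0\xrightarrow{D_{12}}\eta_0,
\qquad
\xi_0\xrightarrow{D_{123}}\mu_1\xrightarrow{D_{23}}\cdots\xrightarrow{D_{23}}\mu_m\xrightarrow{D_2}\eta_0
\]
for $\tau(K)>0$, $\tau(K)=0$ and $\tau(K)<0$ respectively.

\begin{thm}[{\cite[Theorems 11.26 and A.11]{LOT}}]\label{thm:LOT}
For any choice of bases there is a graded homotopy equivalence $\CFD(\KC)\simeq L(C)$. In particular, if $C=\bigoplus C_i$, then $\CFD(\KC)\simeq\bigoplus L(C_i)$.
\end{thm}

The grading here takes values in a set acted on by a group with a central element $\lambda$, and $\delta$ multiplies gradings by $\lambda^{-1}$. The group elements $g_I=\gr(\rho_I)$ satisfy
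\begin{equation}\label{eq:group}
g_3g_2=\lambda^{-1}g_{23},\qquad g_3g_{23}=\lambda^{-1}g_{23}g_3,\qquad g_1g_{23}=\lambda g_{23}g_1 .
\end{equation}
A homogeneous $v\in C/\fm$ has grading $\lambda^{\gr_z(v)}g_{23}^{-A(v)}\gamma_0$, for a fixed $\gamma_0$. The subgroup $\langle\lambda,g_{23}\rangle\cong\Z^2$ acts freely, and the orbit of $\gamma_0$ contains all the gradings of $\iota_0\cA\otimes L(C)$. See \cite[Chapter 11]{LOT}. From now on we use $M_K:=L(C)$ as our model of $\CFD(\KC)$.

\subsection{Free basepoints}\label{sec:free}

Take a Heegaard diagram for $(S^3,K)$ with basepoints $w,z$ on $K$ and a third basepoint $p$ away from $K$. Counting disks $\phi$ with $n_p(\phi)=0$, with coefficient $U^{n_w(\phi)}V^{n_z(\phi)}$, gives a complex $\CFK_\cS(K,p)$. It has a conjugation map $j$, defined in the same way as $\iota_K$. Free stabilization gives a chain map
\begin{equation}\label{eq:i}
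i\colon\tilde C\to\CFK_\cS(K,p)\qquad\text{with}\qquad j\,i\sim i\,\iota_K;
\end{equation}
see \cite[Section 7]{ZemLink} and \cite[Section 3]{Kang}.

Let $\bD_\alpha$ be the component of the complement of the $\alpha$-curves which contains $w$ and $z$, and define $\bD_\beta$ likewise. A \emph{weight} is an additive $\F$-valued function $\chi$ on classes with $n_p=0$, and its \emph{type} is $(\chi(\bD_\alpha),\chi(\bD_\beta))$. Let $H_\chi$ count the same disks as $\partial$, with an extra factor $\chi(\phi)$. The only boundary degenerations of index two with $n_p=0$ are $\bD_\alpha$ and $\bD_\beta$, so
\begin{equation}\label{eq:H}
[\partial,H_\chi]=\bigl(\chi(\bD_\alpha)+\chi(\bD_\beta)\bigr)\,UV .
\end{equation}
Since the ambient manifold is $S^3$, these two classes generate the classes in $\pi_2(\mathbf x,\mathbf x)$ with $n_p=0$. Weights of equal type therefore differ by a coboundary, and their operators are homotopic.

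The operators of types $(1,0)$ and $(0,1)$ are Zemke's two relative homology maps for a path from $p$ to $w$. They commute up to homotopy with the change of diagram maps \cite[Section 5]{ZemGraph}. (The homotopies are weighted counts of the curves defining those maps, so recording $n_z$ makes no difference; compare \cite{BLZ}.) The weight $n_w$ has type $(1,1)$. Its operator is
\[
\theta=U\tfrac{d}{dU}(\partial).
\]
This formula makes sense on any free $\cR$-complex with a basis. Applying the derivation $U\frac d{dU}$ to the equation $\partial f=f\partial$ shows that $\theta$ commutes up to homotopy with every $\cR$-linear chain map $f$.

\begin{lem}\label{lem:free}
Let $H$ be the operator of a weight of type $(1,0)$ or $(0,1)$.
\begin{enumerate}
\item Modulo $UV$ we have $jH\sim(H+\theta)j$.
\item Modulo $\fm$ the map $(i,Hi)\colon\tilde C\oplus\tilde C\to\CFK_\cS(K,p)$ is a quasi-isomorphism.
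\end{enumerate}
\end{lem}

\begin{proof}
Conjugation exchanges $\bD_\alpha$ and $\bD_\beta$, so it exchanges the types $(1,0)$ and $(0,1)$. These differ by the type of $n_w$, which proves (1).

For (2), stabilize a doubly pointed diagram inside the region containing $w$. This adds two small circles around $p$ which meet in points $c^\pm$, and $i(\mathbf x)=\mathbf xc^+$. A disk which misses all three basepoints is either an old disk or one of the two small bigons from $c^+$ to $c^-$. These bigons differ by $\bD_\alpha-\bD_\beta$, so exactly one has weight $1$. Hence $Hi(\mathbf x)$ is $\mathbf xc^-$ plus terms of the form $\mathbf yc^+$.
\end{proof}

\subsection{The involutive pairing theorem}

Let $\cH$ be a bordered diagram for a pattern $P$ in the solid torus, with $w$ and $z$ in the interior and with the boundary basepoint $p$ free. Let $\CFA_\cS(\cH)$ be its type A module, in which $n_w$ and $n_z$ are recorded by $U$ and $V$.

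\begin{thm}[\cite{LOT,HL,Kang}]\label{thm:pairing}
There is a graded homotopy equivalence
\[
\CFA_\cS(\cH)\boxtimes M_K\simeq\CFK_\cS(P(K),p).
\]
Modulo $UV$, it intertwines up to homotopy the operators weighted by the multiplicity at any given interior point of $\cH$. Under this equivalence, every $f\in\End_0(M_K)$ satisfies
\begin{equation}\label{eq:jf}
j\circ(\id\boxtimes f)\sim(\id\boxtimes\bar f)\circ j .
\end{equation}
\end{thm}

The first two assertions are the pairing theorem of \cite{LOT}, which matches curves domain by domain and so keeps track of multiplicities at interior points. The last is \cite[Theorem 5.1]{HL}, adapted to knots with a free basepoint in \cite[Section 3]{Kang}. We recall the reason, which does not depend on the pattern. To pass from the conjugate of the glued diagram back to the glued diagram, one inserts $\overline\AZ\cup\AZ$ along the torus and then makes Heegaard moves on the two sides separately. The half twist along the knot takes place in the solid torus. Thus $j$ is homotopic to a composite
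\[
\CFA_\cS(\cH)\boxtimes M_K\xrightarrow{\psi\boxtimes\id}\CFA_\cS(\cH)\boxtimes\CFDA(\AZ)\boxtimes M_K\xrightarrow{\id\boxtimes\iota_\KC}\CFA_\cS(\cH)\boxtimes M_K,
\]
where $\psi$ is a morphism of type A modules exchanging $U$ and $V$. The first arrow commutes with $f$ up to homotopy, and \eqref{eq:jf} follows.

\section{A functor from type D structures to knot complexes}\label{sec:functor}

\subsection{Definition}

Let $M$ be a finite-dimensional type D structure, and let $(N,\partial)$ be the differential module $\cA\otimes M$. Its two idempotent parts are
\[
N^1=M^1\oplus\rho_2M^0\oplus\rho_{23}M^1,\qquad N^0=M^0\oplus\rho_3M^1\oplus\rho_1N^1 .
\]
Define
\[
\Xi(M)=N^0\ \oplus\ UN^1[U]\ \oplus\ N^1[V].
\]
The variable $U$ sends $n\in N^0$ to $U\rho_2n$, raises exponents in the second summand, and kills the third. The variable $V$ raises exponents in the third summand and kills the other two. The differential is $\partial$ plus the arrows
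\[
\cdots\xrightarrow{\rho_{23}}U^2N^1\xrightarrow{\rho_{23}}UN^1\xrightarrow{\rho_3}N^0\xleftarrow{\rho_1}N^1\xrightarrow{\rho_{23}}VN^1\xrightarrow{\rho_{23}}V^2N^1\xrightarrow{\rho_{23}}\cdots .
\]
It is $\cR$-linear and squares to zero because $\rho_2\rho_1=\rho_3\rho_2=0$. A type D morphism is the same as an $\cA$-linear map of the modules $N$, so $\Xi$ is a dg functor.

If $M$ is a summand of $M_K$, we bigrade $\Xi(M)$ as follows. Put $b(\lambda^kg_{23}^l\gamma_0)=(k-2l,k)$. For homogeneous $n\in N^0$ and $\zeta\in N^1$, give $n$, $U\zeta$ and $\zeta$ the bidegrees
\begin{equation}\label{eq:bigrading}
b(\gr n),\qquad b(g_3\gr\zeta)+(1,1),\qquad b(g_1\gr\zeta)+(1,1),
\end{equation}
and extend using the bidegrees of $U$ and $V$. By \eqref{eq:group}, the differential and the action of $U$ on $N^0$ have the correct bidegrees. An element of $M_K^0=C/\fm$ keeps its original bidegree. In each of the spaces $N^0$, $U^kN^1$, $V^kN^1$, the bidegree of an element determines its grading.

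We will use a second description of $\Xi(M)$. Let $N^\circ=\rho_2M^0\oplus\rho_{23}M^1$, which is the kernel of $\rho_{23}$ on $N^1$. The complex
\[
\sL=\bigl(N^1[V,V^{-1}],\ \partial+V\rho_{23}\bigr),
\]
in which we write $U=V^{-1}$, has two subcomplexes
\[
\sU=N^\circ\oplus UN^1[U],\qquad \sV=N^1[V].
\]
They are free over $\F[U]$ and $\F[V]$ respectively, and both localize to $\sL$. Let $\pr\colon\sU\to M^0$ take the coefficient of $\rho_2$ in the constant term. The induced map $\sU/U\to M^0$ is a quasi-isomorphism, since its kernel $UM^1\oplus\rho_{23}M^1$ is acyclic. Put
\[
\Delta=D_1+\rho_2D_{12}+\rho_{23}D_{123}\colon M^0\to N^1 .
\]
Identify $M^0\oplus\rho_3M^1$ with $N^\circ$ by multiplying by $\rho_2$, and identify $\rho_1N^1$ with $N^1=\sV/V$. Then
\begin{equation}\label{eq:cone}
\Xi(M)=\Cone\Bigl(\sU\oplus\sV\xrightarrow{\ (\Delta\pr,\ \mathrm{mod}\ V)\ }N^1\Bigr)
\end{equation}
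as complexes of $\cR$-modules, where $\cR$ acts on the three terms through $\F[U]$, $\F[V]$ and $\F$.

\subsection{Objects}

\begin{prop}\label{prop:objects}
For every summand $C'$ of $C$ there is a bigraded quasi-isomorphism $s\colon C'\to\Xi(L(C'))$. In particular, $L(C')$ determines $C'$ up to homotopy equivalence.
\end{prop}

\begin{proof}
Define $s_U\colon C'/V\to\sU$ on the chosen basis by
\[
s_U(\eta)=\rho_2\eta+\sum_{k\ge1}U^kD_{23}^{k-1}D_3\eta .
\]
The differential of this element is $\sum_k U^k\rho_2D_2D_{23}^{k-1}D_3\eta$. This equals $U^\ell s_U(\eta')$ if there is an arrow $\eta\mapsto U^\ell\eta'$, and is zero otherwise. So $s_U$ is a chain map. Since $\pr\circ s_U$ is reduction modulo $U$, Lemma~\ref{lem:standard}(2) shows that $s_U$ is a homotopy equivalence.

Define $s_V\colon C'/U\to\sV$ on the ends of an arrow $\xi\mapsto V^\ell\xi'$ by
\[
s_V(\xi)=\kappa_1+V\kappa_2+\dots+V^{\ell-1}\kappa_\ell,\qquad s_V(\xi')=\rho_{23}\kappa_\ell .
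\]
In the three cases of the unstable chain, let $s_V(\xi_0)$ be, respectively,
\[
\mu_1+V\mu_2+\dots+V^{m-1}\mu_m+V^m\rho_2\eta_0,\qquad\rho_2\eta_0,\qquad\rho_{23}\mu_1 .
\]
The differentials of these sums telescope, so $s_V$ is a chain map. Its reduction modulo $V$ is $\Delta$. Using the basis $\{\eta\}$ in $\rho_2M^0$, the complex $(N^1,\partial)$ splits into one summand for each chain. A horizontal chain gives an acyclic summand. A vertical chain has homology spanned by $\kappa_1=\Delta\xi$ and $\rho_{23}\kappa_\ell=\Delta\xi'$. The unstable chain has homology spanned by $\Delta\xi_0$. Thus $\Delta$ is a quasi-isomorphism and $s_V$ is a homotopy equivalence.

The sequence $0\to C'\to C'/V\oplus C'/U\to C'/\fm\to0$ is exact. Comparing it with \eqref{eq:cone} by means of $s_U$, $s_V$ and $\Delta$ shows that $s=(s_U,s_V,0)$ is a quasi-isomorphism. The sums above are homogeneous, and their leading terms have the correct bidegrees by \eqref{eq:bigrading}. The last assertion follows from Lemma~\ref{lem:standard}(1).
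\end{proof}

\subsection{Endomorphisms}

Let $M=M_K$ and let $s\colon C\to\Xi(M)$ be any bigraded quasi-isomorphism. By Lemma~\ref{lem:standard}(1), for each endomorphism $f$ of $M$ there is a unique homotopy class $f_s$ of endomorphisms of $C$ such that
\[
s\,f_s\sim\Xi(f)\,s .
\]
The map $f\mapsto f_s$ is a unital ring homomorphism. Changing $s$ conjugates it by a unit of $\End_0(C)$.

\begin{prop}\label{prop:morphisms}
The map $f\mapsto f_s$ is an isomorphism $\End_0(M_K)\to\End_0(C)$.
\end{prop}

\begin{proof}
We may use the map $s$ of Proposition~\ref{prop:objects}. We ignore gradings until Step 3.

\emph{Step 1.} Let $\cQ$ be the space of triples
\[
(\varphi_U,\varphi_V,h)\in\End_{\F[U]}(\sU)\oplus\End_{\F[V]}(\sV)\oplus\Hom_\F(\sU/U,N^1).
\]
A triple acts on the cone \eqref{eq:cone}, with diagonal entries $\varphi_U$, $\varphi_V$ and $\varphi_V\bmod V$, and with off-diagonal entry $h$. This makes $\cQ$ a subcomplex of $\End_\cR(\Xi(M))$. Precomposition with $s$ maps it to
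\[
\Hom_\cR(C,\Xi(M))=\Hom(C/V,\sU)\oplus\Hom(C/U,\sV)\oplus\Hom(C/\fm,N^1).
\]
This map is a quasi-isomorphism on each of the three terms, because $s_U$ and $s_V$ are homotopy equivalences. Hence $H_*\cQ\cong H_*\End_\cR(C)$.

\emph{Step 2.} An element of $\Mor^\cA(M,M)$ amounts to two pieces of data. The first is its restriction $\varphi$ to $N^1$, which can be any linear map commuting with $\rho_{23}$. The second is its component $f'\colon M^0\to\rho_1N^1\cong N^1$, which is arbitrary. The functor $\Xi$ sends it to $(\varphi,\varphi,f'\pr)\in\cQ$. We claim that in
\begin{equation}\label{eq:seq}
\Mor^\cA(M,M)\longrightarrow\cQ\xrightarrow{\ \varphi_U+\varphi_V\ }\End_{\F[V,V^{-1}]}(\sL)
\end{equation}
the second map is onto, and the first is a quasi-isomorphism to its kernel.

Use a basis of $N^1$ adapted to $N^1=N^\circ\oplus M^1$. Each matrix entry of $\varphi_V$ ranges over $\F[V]$, and each entry of $\varphi_U$ ranges over $U^c\F[U]$ for some $c\in\{-1,0,1\}$. Since $\F[V]+U^c\F[U]=\F[V,V^{-1}]$, the second map is onto.

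The same description shows that the kernel consists of the triples with $\varphi_U=\varphi_V=\varphi_0+V\varphi_1$, where $\varphi_0\in\End_\F(N^1)$ preserves $N^\circ$ and $\varphi_1\in\Hom_\F(N^1/N^\circ,N^\circ)$. On the subcomplexes where only $f'$ or $h$ is nonzero, the first map is $f'\mapsto f'\pr$, which is a quasi-isomorphism. Modulo $h$, the kernel is the cone of
\[
\varphi_0\longmapsto[\rho_{23},\varphi_0]\in\Hom_\F(N^1/N^\circ,N^\circ).
\]
This map is onto, as one sees by taking $\varphi_0$ supported on $\rho_{23}M^1$. Its cone is therefore quasi-isomorphic to its kernel. That kernel consists of the maps commuting with $\rho_{23}$, so it is $\Mor^\cA(M,M)$ modulo $f'$. This proves the claim.

\emph{Step 3.} Since $\sL\simeq V^{-1}C\simeq\F[V,V^{-1}]$, we obtain an exact sequence
\[
\F[V,V^{-1}]\longrightarrow H_*\Mor^\cA(M,M)\xrightarrow{f\mapsto f_s}H_*\End_\cR(C)\xrightarrow{\varepsilon_U+\varepsilon_V}\F[V,V^{-1}].
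\]
Here $\varepsilon_U(a)$ and $\varepsilon_V(a)$ are the scalars by which $a$ acts on $H_*(U^{-1}C)$ and $H_*(V^{-1}C)$.

For $k\geq 1$, the scalars $U^k$ and $V^k$ lift to the cycles $(U^k,0,0)$ and $(0,V^k,0)$ of $\cQ$. The scalar $1$ lifts to $(0,\id,0)$, whose differential is $(0,0,\Delta\pr)$. So the kernel of $f\mapsto f_s$ is spanned by the class of
\[
\omega=\rho_1D_1+\rho_{12}D_{12}+\rho_{123}D_{123}.
\]
This is a part of $\delta$, so it multiplies gradings by $\lambda^{-1}$. Hence $f\mapsto f_s$ is injective on $\End_0(M)$.

Now let $a$ be a grading-preserving chain endomorphism of $C$. The scalars $\varepsilon_U(a)$ and $\varepsilon_V(a)$ lie in $\F$, so they do not change when $a$ is replaced by a positive power. As $a$ lies in a finite ring, some power is the projection to a summand $C'$. Both scalars then equal the rank of $C'$ modulo $2$. By exactness $a\sim f_s$ for some $f$. The terms of $f$ which do not preserve the grading contribute nothing to $\Xi(f)$ in bidegree $(0,0)$, so we may discard them.
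\end{proof}

\begin{cor}\label{cor:summands}
If $e\in\End_0(M_K)$ is an idempotent and $e_s$ has image $C'$, then $e$ has image $L(C')$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:standard}(3) we can write $C=C'\oplus C''$. Theorem~\ref{thm:LOT} gives $M_K\simeq L(C')\oplus L(C'')$. Let $e'$ be the projection to the first summand. By Proposition~\ref{prop:objects}, $e'_s$ also has image $C'$. Therefore $e_s=uv$ and $e'_s=vu$ for some $u,v\in\End_0(C)$. By Proposition~\ref{prop:morphisms}, $e$ and $e'$ are related in the same way, so they have the same image.
\end{proof}

\section{The functor from a Heegaard diagram}\label{sec:diagram}

\subsection{A triply pointed solid torus}

Figure~\ref{fig:diagram} shows a bordered diagram for the core of the $\infty$-framed solid torus, with a free basepoint $p$ on the boundary. It is the usual diagram $(\alpha_1,\alpha_2,\beta)$ together with two contractible circles $\alpha^c$ and $\beta^c$. These bound the disks
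\[
\bD_\alpha=W+I_w+I_z+Z,\qquad \bD_\beta=W+J_w+J_z+Z .
\]
There are eight generators. Four lie in the idempotent $\iota_1$; they are $\{x^\pm,t\}$ and $\{y^\pm,t\}$, which we abbreviate to $x^\pm$ and $y^\pm$. The other four are $u^{\epsilon\epsilon'}=\{b^\epsilon,a^{\epsilon'}\}$, in the idempotent $\iota_0$. Let $T$ be the type D structure of this diagram, with coefficients in $\cS$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35,font=\small]
\draw[red,thick] (0,0) rectangle (6,4);
\draw[blue,thick] (3,0)--(3,4);
\draw[red,thick] (3,2) ellipse (1.9 and 0.8);
\draw[blue,thick] (0,1.2) arc (-90:90:1.9 and 0.8);
\draw[blue,thick] (6,2.8) arc (90:270:1.9 and 0.8);
\fill[gray] (0,0)--(0.25,0) arc (0:90:0.25)--cycle;
\fill[gray] (6,0)--(6,0.25) arc (90:180:0.25)--cycle;
\fill[gray] (6,4)--(5.75,4) arc (180:270:0.25)--cycle;
\fill[gray] (0,4)--(0,3.75) arc (270:360:0.25)--cycle;
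\foreach \px/\py in {1.5/2.49,1.5/1.51,4.5/2.49,4.5/1.51,3/2.8,3/1.2,0/2.8,0/1.2,6/2.8,6/1.2,3/0,3/4}
  \fill (\px,\py) circle (0.04);
\node at (1.5,2.78) {$x^+$}; \node at (1.5,1.25) {$x^-$};
\node at (4.5,2.78) {$y^+$}; \node at (4.5,1.25) {$y^-$};
\node at (3.22,3.0) {$b^+$}; \node at (3.22,1.0) {$b^-$};
\node at (-0.25,2.8) {$a^+$}; \node at (-0.25,1.2) {$a^-$};
\node at (6.28,2.8) {$a^+$}; \node at (6.28,1.2) {$a^-$};
\node at (3,4.2) {$t$}; \node at (3,-0.2) {$t$};
\node at (1.5,2) {$W$}; \node at (4.5,2) {$Z$};
\node at (2.45,2) {$I_w$}; \node at (3.55,2) {$I_z$};
\node at (0.55,2) {$J_w$}; \node at (5.45,2) {$J_z$};
\node at (1.2,3.5) {$Q_0$}; \node at (1.2,0.5) {$Q_1$};
\node at (4.8,0.5) {$Q_2$}; \node at (4.8,3.5) {$Q_3$};
\node[red] at (-0.25,2) {$\alpha_1$}; \node[red] at (1.5,4.2) {$\alpha_2$};
\node[red] at (2.35,2.97) {$\alpha^c$};
\node[blue] at (0.65,2.97) {$\beta^c$}; \node[blue] at (3.17,3.55) {$\beta$};
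\end{tikzpicture}
\caption{Opposite sides are identified and the shaded corners are removed. The basepoints are $w\in W$, $z\in Z$ and $p\in Q_0$. The regions $Q_1,Q_2,Q_3$ carry the type D labels $\rho_1,\rho_2,\rho_3$. The $\alpha$-part of the boundary of a domain from $\mathbf x$ to $\mathbf y$ runs from $\mathbf x$ to $\mathbf y$.}
\label{fig:diagram}
\end{figure}

\begin{lem}\label{lem:T}
The generators $u^{+-}$ and $u^{-+}$ can be named $k$ and $k'$, in some order, so that
\begin{align*}
\delta k&=Uu^{--}+Vu^{++}+\rho_3y^-+\rho_1x^+, & \delta k'&=\delta k+\rho_{123}x^-,\\
\delta y^-&=Vy^++\rho_2u^{--}, & \delta y^+&=\rho_2(k+k'),\\
\delta x^+&=Ux^-+V\rho_{23}x^+, & \delta x^-&=V\rho_{23}x^-,\\
\delta u^{--}&=V(k+k')+\rho_1x^-, & \delta u^{++}&=U(k+k')+\rho_3y^++\rho_{123}x^+ .
\end{align*}
There is a point $r$, lying in exactly one of $\bD_\alpha$ and $\bD_\beta$, which is not covered by any curve counted in $\delta k$, $\delta y^-$ or $\delta x^+$.
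\end{lem}

\begin{proof}
Put $Q=Q_1+Q_2+Q_3$, and let $\Pi=Q_2+Q_3+I_z+J_z+Z$ be the right half of the picture. The nonnegative domains of index one which can contribute are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|lll}
1 & W\colon x^+\to x^- & \bD_\alpha-W\colon x^-\to x^+ & \bD_\beta-W\colon x^-\to x^+\\
 & Z\colon y^-\to y^+ & \bD_\alpha-Z\colon y^+\to y^- & \bD_\beta-Z\colon y^+\to y^-\\
 & & W+I_w\colon u^{+\epsilon}\to u^{-\epsilon} & W+J_w\colon u^{\epsilon+}\to u^{\epsilon-}\\
 & & Z+I_z\colon u^{-\epsilon}\to u^{+\epsilon} & Z+J_z\colon u^{\epsilon-}\to u^{\epsilon+}\\ \hline
\rho_1 & Q_1\colon u^{--}\to x^- & Q_1+I_w\colon u^{+-}\to x^+ & Q_1+J_w\colon u^{-+}\to x^+\\
\rho_2 & Q_2\colon y^-\to u^{--} & Q_2+I_z\colon y^+\to u^{+-} & Q_2+J_z\colon y^+\to u^{-+}\\
\rho_3 & Q_3\colon u^{++}\to y^+ & Q_3+I_z\colon u^{-+}\to y^- & Q_3+J_z\colon u^{+-}\to y^-\\ \hline
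\rho_{23} & \Pi\colon x^\pm\to x^\pm & &\\ \hline
\rho_{123} & & Q+I_z\colon u^{-+}\to x^- & Q+J_z\colon u^{+-}\to x^-\\
 & & Q+I_w+I_z\colon u^{++}\to x^+ & Q+J_w+J_z\colon u^{++}\to x^+
\end{array}
\]

To see that the list is complete, note first that the algebra coefficient fixes the multiplicities at the $Q_i$. No domain missing all the $Q_i$ joins $x^\pm$ to $y^\pm$, since its boundary would be homologically essential in the torus. This rules out $\rho_{12}$. It also shows that in each row only the listed kinds of endpoints occur, apart from $y\to y$ with coefficient $\rho_{23}$.

Next, two domains with the same ends and the same coefficient differ by $m\bD_\alpha+m'\bD_\beta$, and their indices differ by $2(m+m')$. So each candidate is obtained from a base domain by adding or subtracting the listed bigons, to change its ends, and adding $m\bD_\alpha+m'\bD_\beta$. For the coefficient $1$ this gives the first four rows. For $\rho_1$, $\rho_2$, $\rho_3$ and $\rho_{23}$, nonnegativity in the half of the picture opposite the base domain forces $m,m'\ge0$, and the listed domains are what remains. (At $y^\pm$ the domain $\Pi$ has index $3$, and removing $Z$ lowers this only to $2$.) For $\rho_{123}$, start from $Q_1+\Pi\colon u^{--}\to x^-$, of index $2$, and change its ends using $W+I_w$, $W+J_w$ and $-W$. Index one and nonnegativity at $W$ and $Z$ force $m+m'=-1$, which leaves the four listed domains.

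The domains with coefficient $1$, $\rho_1$, $\rho_2$ or $\rho_3$ are embedded bigons, or embedded rectangles with a chord on one side. Each contributes once. The annulus $\Pi$ is disjoint from $x^\pm$, so it contributes once, as it does in the usual diagram of the solid torus \cite[Section 11.2]{LOT}.

The remaining coefficients are forced by $\delta^2=0$. The coefficient of $V\rho_{123}x^-$ in $\delta^2u^{--}$ shows that exactly one of $Q+I_z$ and $Q+J_z$ contributes. Let $k'$ be its initial generator and $k$ the other one. Then $\delta^2k=0$ gives the last term of $\delta u^{++}$.

Finally, take $r\in I_w$ if $k=u^{-+}$, and $r\in J_w$ if $k=u^{+-}$. By the table, no domain starting at $k$, $y^-$ or $x^+$ covers $r$.
\end{proof}

\subsection{A resolution of $\Xi$}

For a type D structure $M$, let $\cZ(M)=\Mor^\cA(T,M\otimes\cS)$ be the complex of $\cS$-linear morphisms. An element $\varphi$ assigns to each generator of $T$ an element of $N^0\otimes\cS$ or $N^1\otimes\cS$, according to its idempotent, and $d\varphi=\partial\varphi+\varphi\delta$.

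Let $H$ act on $\cZ(M)$ by precomposition with the version of $\delta$ in which each curve is weighted by $n_r$. Since $r$ lies in exactly one of $\bD_\alpha$ and $\bD_\beta$, we have $[d,H]=UV$, as in \eqref{eq:H}.

Define an $\cS$-linear map $q\colon\cZ(M)\to\Xi(M)$ by setting
\[
q(\varphi)=\bigl(\varphi(k),\ U\varphi(y^-),\ \varphi(x^+)\bigr)\in N^0\oplus UN^1[U]\oplus N^1[V]
\]
whenever $\varphi$ takes values in $N\subset N\otimes\cS$.

\begin{prop}\label{prop:q}
The map $q$ is a quasi-isomorphism, natural in $M$, and $qH=0$. For $M=M_K$ it is homogeneous with respect to the bigrading which the pairing theorem puts on $\cZ(M)$.
\end{prop}

\begin{proof}
Naturality is clear, and $qH=0$ by the choice of $r$. Let $\varphi$ take values in $N$. By Lemma~\ref{lem:T} and the rules for multiplying by $U$ and $V$ in $\Xi(M)$, the values of $d\varphi$ at $k$, $y^-$ and $x^+$ contribute
\[
\partial\varphi(k)+U\rho_2\varphi(u^{--})+\rho_3\varphi(y^-)+\rho_1\varphi(x^+),\qquad
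U\partial\varphi(y^-)+U\rho_2\varphi(u^{--}),\qquad
\partial\varphi(x^+)+V\rho_{23}\varphi(x^+)
\]
to $q(d\varphi)$. Their sum is the differential of $q(\varphi)$, so $q$ is a chain map.

Filter $N$, and hence both complexes, by powers of the nilpotent ideal $(\rho_1,\rho_2,\rho_3)\subset\cA$. In the associated graded complexes all terms involving a $\rho_I$ disappear. The generators $u^{\pm\pm}$, $y^\pm$ and $x^\pm$ then give the Koszul resolutions of $\cS/\fm$, $\cS/V$ and $\cS/U$, tensored with $N^0$, $N^1$ and $N^1$. The map $q$ becomes the sum of the three augmentations. Hence $q$ is a quasi-isomorphism.

For the last assertion, consider a morphism which takes one generator of $T$ to a homogeneous $n$ and the others to zero. In the graded pairing theorem its bidegree depends only on that generator and on $\gr n$. Multiplying $\gr n$ by $\lambda$ adds $(1,1)$, and every term of $\delta$ acts with bidegree $(-1,-1)$. The terms $Uu^{--}$ and $\rho_3y^-$ of $\delta k$, with the term $\rho_2u^{--}$ of $\delta y^-$, show that at the generator $k$ multiplication by $g_3g_2$ adds $(-3,-1)$. So $g_{23}$ adds $(-2,0)$, and the bidegree at $k$ is $b(\gr n)$ up to a constant. The terms $\rho_3y^-$ and $\rho_1x^+$ of $\delta k$ now give the other two rules in \eqref{eq:bigrading}.
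\end{proof}

\section{Correcting for conjugation}\label{sec:correction}

By Lemma~\ref{lem:free}(1), the operator $H$ commutes with $j$ only up to $\theta$. We repair this by writing $\theta$ as the sum of an operator $\sigma$ and its conjugate.

Choose a homogeneous basis of $\tilde C$. Write the differential of $C$ as $\partial=\partial_U+\partial_V$, where $\partial_U$ has entries in $U\F[U]$ and $\partial_V$ has entries in $V\F[V]$. Then $\partial_U^2=0$. Let $E$ be the diagonal matrix whose entry at a basis element $x$ is $\max(A(x),0)$ modulo $2$, and set
\[
\sigma=[E,\partial_U].
\]
This is a chain map of bidegree $(-1,-1)$. Indeed $[\partial_U,\sigma]=[E,\partial_U^2]=0$, and $[\partial_V,\sigma]=0$ because $UV=0$.

We also need a Bockstein operation. Lift a homogeneous chain endomorphism $a$ of $C$ to an $\cS$-linear map $\tilde a$ of $\tilde C$. Then $[\partial,\tilde a]=UV\tilde b$ for a unique $\tilde b$, which is a chain map. Let $B(a)$ be the reduction of $\tilde b$ modulo $UV$. The operation $B$ is well defined on homotopy classes and raises bidegree by $(1,1)$. It is a derivation, and $B^2=0$.

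\begin{lem}\label{lem:sigma}
\leavevmode
\begin{enumerate}
\item $\sigma$ commutes up to homotopy with chain maps preserving $A$, and $\sigma^2\sim0$.
\item $\iota_K\sigma+\sigma\iota_K\sim\theta\iota_K$.
\item $B(\sigma)$ is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a$ be a chain map preserving $A$ between two reduced $\cR$-complexes with bases. Write $a=a_0+a_U+a_V$, with entries in $\F$, $U\F[U]$ and $V\F[V]$. Then $[E,a_0]=0$ and $[\partial_U,a_0+a_U]=0$. Applying $[E,-]$ to the second equation and using $UV=0$ gives $[\sigma,a]=[\partial,[E,a_U]]$. Also $\sigma^2=[\partial,\sigma E]$.

(2) Exchanging $U$ with $V$ and $A$ with $-A$ turns $\sigma$ into $\sigma'=[E',\partial_V]$, where $E'$ has entries $\max(-A(x),0)$. Regard $\iota_K$ as a linear, grading-preserving map from $C$ to this conjugate complex. By (1), $\iota_K\sigma\sim\sigma'\iota_K$. Now
\[
\sigma+\sigma'=[E+E',\partial_U]+[E',\partial].
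\]
The entries of $E+E'$ are $A(x)$ modulo $2$. An arrow $x\mapsto U^\ell y$ has $A(y)-A(x)=\ell$, so $[E+E',\partial_U]=\theta$. Thus $\sigma+\sigma'\sim\theta$.

(3) Let $\Phi$ and $\Psi$ be the coefficients of $U$ and of $V$ in the differential of $\tilde C$. The quadratic terms of $\partial^2=0$ give $\Phi^2=\Psi^2=[\Phi,\Psi]=0$. Modulo $\fm$ we have $B(\sigma)=[\Psi,[E,\Phi]]$. The matrices $\Phi$ and $\Psi$ are homogeneous for $A$, so this is $\Phi\Psi$ times a function of $A$. Its square is zero because $\Phi\Psi$ preserves $A$ and $(\Phi\Psi)^2=0$. Hence $B(\sigma)^2$ has entries in $\fm$. It has bidegree $(0,0)$, so it is nilpotent.
\end{proof}

\begin{cor}\label{cor:twist}
The map $a\mapsto a^\sigma:=a+\sigma B(a)$ is a ring automorphism of $\End_0(C)$. If $a$ is an idempotent, then $a$ and $a^\sigma$ have isomorphic images.
\end{cor}

\begin{proof}
The map is a unital ring homomorphism by Lemma~\ref{lem:sigma}(1), since $B$ is a derivation. Suppose that $a^\sigma=0$, so that $a=\sigma B(a)$. Applying $B$ gives $B(a)=B(\sigma)B(a)$. By Lemma~\ref{lem:sigma}(3) we get $B(a)=0$, and then $a=0$. The ring is finite, so the map is bijective. The last assertion follows from Lemma~\ref{lem:standard}(3), as $\sigma$ has entries in $\fm$.
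\end{proof}

\section{Satellites and invariant splittings}\label{sec:proofs}

\subsection{The ring homomorphism}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
In this proof $\tilde C$, $C$, $\iota$ and $M$ refer to the knot $P(K)$. Fix a graded equivalence $\cP\boxtimes M_K\simeq M$ \cite{LOTbim}. For $f\in\End_0(M_K)$, let $f^P\in\End_0(M)$ correspond to $\id_\cP\boxtimes f$. When $P$ is the core we take $f^P=f$.

By the morphism form of the pairing theorem \cite{LOTmor}, the functor $\cZ$ is the box tensor product with the type A module of a diagram for the core, namely a mirror copy of Figure~\ref{fig:diagram} glued to an Auroux--Zarev piece.\footnote{We parametrize the boundary so that the core has the orientation of the knot. The choice does not affect Theorems~\ref{thm:main}--\ref{thm:DtoK}: reversing the knot replaces $(C,\iota)$ by a copy of $(C,\iota^{-1})$, which has the same invariant splittings.} Glue this to a diagram for the complement of $P$ and apply Theorem~\ref{thm:pairing}. We obtain
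\[
\cZ(M)\simeq\CFK_\cS(P(K),p),
\]
and we transport $i$ and $j$ to $\cZ(M)$. Lemma~\ref{lem:free} applies to the operator $H$ of Section~\ref{sec:diagram}. Writing $F(f)=\cZ(f^P)$, we have $jF(f)\sim F(\bar f)j$.

Since $[d,H]=UV$, the pair $(i,Hi)$ is a chain map
\[
\Cone(UV\colon\tilde C\to\tilde C)\longrightarrow\cZ(M).
\]
It is a homotopy equivalence by Lemmas~\ref{lem:free}(2) and \ref{lem:standard}(2). The map $qi$ descends to an $\cR$-linear map $s\colon C\to\Xi(M)$. As $qH=0$, the composite $q\circ(i,Hi)$ is the usual quasi-isomorphism $\Cone(UV)\to C$ followed by $s$. By Proposition~\ref{prop:q}, $s$ is a homogeneous quasi-isomorphism. Its bidegree is zero by Proposition~\ref{prop:objects}, since $C$ is not equivalent to a nontrivial shift of itself. Define
\[
\Lambda_P(f)=\bigl((f^P)_s\bigr)^\sigma .
\]
This is a unital ring homomorphism. Property (2) follows from Corollaries~\ref{cor:summands} and \ref{cor:twist}. Property (3) follows from Proposition~\ref{prop:morphisms} and Corollary~\ref{cor:twist}.

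It remains to prove (1). Because $(i,Hi)$ is an equivalence from the cone, we can write
\[
F(f)\,i\sim i\,\tilde a+Hi\,\tilde b\qquad\text{with}\qquad[\partial,\tilde a]=UV\tilde b .
\]
Let $a$ be the reduction of $\tilde a$ modulo $UV$. Then $\tilde b$ reduces to $B(a)$. Applying $q$ gives $\Xi(f^P)s\sim sa$, so $a=(f^P)_s$.

From now on we work modulo $UV$. Put $i'=Hi+i\sigma$. Then $(i,i')\colon C\oplus C\to\cZ(M)/UV$ is a homotopy equivalence, and
\begin{equation}\label{eq:coefficient}
F(f)\,i\sim i\,\Lambda_P(f)+i'\,B(a).
\end{equation}
We have $ji\sim i\iota$ by \eqref{eq:i}. By Lemmas~\ref{lem:free}(1) and \ref{lem:sigma}(2) we also have
\[
ji'\sim(H+\theta)\,i\iota+i\iota\sigma\sim Hi\iota+i(\theta\iota+\iota\sigma)\sim Hi\iota+i\sigma\iota=i'\iota .
\]
Apply $j$ to \eqref{eq:coefficient} to get
\[
F(\bar f)\,i\,\iota\sim i\,\iota\Lambda_P(f)+i'\,\iota B(a).
\]
By \eqref{eq:coefficient} for $\bar f$, the coefficient of $i$ on the left is $\Lambda_P(\bar f)\iota$. Hence $\Lambda_P(\bar f)\iota\sim\iota\Lambda_P(f)$.
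\end{proof}

\begin{rem}
Without $\sigma$, the same computation gives $(\bar f^P)_s\,\iota\sim\iota a+\theta\iota B(a)$. We do not know whether the last term can be nonzero for a knot in $S^3$, and the proof does not require an answer.
\end{rem}

\subsection{Proof of the main theorems}

A splitting of $M_K$ with projections $e_1,\dots,e_n$ is invariant exactly when $\bar e_i\sim e_i$ for all $i$. Likewise, a splitting of a knot complex with projections $\pi_i$ is invariant exactly when each $\pi_i$ commutes with $\iota$ up to homotopy. In that case $\iota$ is homotopic to the block diagonal map $\sum\pi_i\iota\pi_i$.

\begin{proof}[Proof of Theorem~\ref{thm:KtoD}]
Let $\pi_i$ be the projection to $C_i$ and put $e_i=\Lambda^{-1}(\pi_i)$. These are orthogonal idempotents with sum $1$. By Theorem~\ref{thm:ring}(2), $e_i$ has image $L(C_i)$, so the $e_i$ are the projections of a splitting $M_K\simeq\bigoplus L(C_i)$. By Theorem~\ref{thm:ring}(1), $\Lambda(\bar e_i)\sim\iota_K\pi_i\iota_K^{-1}\sim\pi_i$. Since $\Lambda$ is injective, $\bar e_i\sim e_i$.
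\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:DtoK} and \ref{thm:main}]
Let $M_K\simeq\bigoplus M_i$ be an invariant splitting with projections $e_i$, and let $P$ be any pattern. The classes $\Lambda_P(e_i)$ are orthogonal idempotents with sum $1$, and they commute with $\iota_{P(K)}$ by Theorem~\ref{thm:ring}(1). By Lemma~\ref{lem:standard}(3) they are the projections of an invariant splitting
\[
\CFK_\cR(P(K))\simeq C_1'\oplus\dots\oplus C_n'.
\]
By Theorem~\ref{thm:ring}(2), $L(C_i')\simeq\cP\boxtimes M_i$. When $P$ is the core, this is Theorem~\ref{thm:DtoK}. For Theorem~\ref{thm:main}, start from the splitting with $M_i=L(C_i)$ given by Theorem~\ref{thm:KtoD}. Then $L(C_i')\simeq\cP\boxtimes L(C_i)$, which says that $C_i'\simeq P(C_i)$.
\end{proof}

\end{document}
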